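# A short proof of the Becker–Murray–Stevenson theorem on the Weyl bundle gerbe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Murray and Stevenson compared the pullback of the basic bundle gerbe on $SU(n)$ under the Weyl map with a product of cup product gerbes. We give a short proof of all four parts of their theorem. The stable isomorphism is a single formula. The two non-existence statements follow by evaluating one 3-form on two triples of vectors. The proof also supplies a sign missing from the original isomorphism and closes a gap in the third part.

## 1. Previous work and what is new

Murray and Stevenson [MS], following Meinrenken and Mickelsson, constructed the basic bundle gerbe on $G=SU(n)$ from determinants of eigenspaces. They also gave it an explicit connection and curving. Cup product gerbes on $T\times G/T$ go back to Brylinski [Br], and cup product bundle gerbes to Johnson [J].

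The theorem proved here is the main result of Becker, Murray and Stevenson [BMS, Theorem 6.8]; see also Becker's thesis [Be, Theorem 5.10]. I know of no other proof of it. Meinrenken [Me, §3.1] computed the restriction map $H^3_G(G)\to H^3_T(T)$. This is the cohomological counterpart of part (1) below, but it does not give the explicit trivialising line bundle or parts (2)–(4).

The two proofs compare as follows.

| Part | Proof in [BMS] | Proof here |
|---|---|---|
| (1) | Restriction to $T$, an induction isomorphism quoted from [MS], and a chain of isomorphisms of homogeneous bundles | One map, checked by one bilinear identity |
| (2) | Formulas quoted from [MS, Appendix B], and a lemma on traces of projections | Cauchy's formula in a moving frame |
| (3) | Two appendix lemmas and a linear independence argument | One value of a 3-form |
| (4) | Surface holonomy, a Chern number, and reduction to $SU(2)$ | Another value of the same 3-form |

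We use no result of [BMS]. From [MS] we take only the construction of the basic gerbe and its connective data, which is needed to state the theorem.

The new proof also repairs three points.

* The proof of [BMS, Proposition 5.9] does not account for the sign produced by reordering a wedge product. Our isomorphism contains a phase that cancels this sign. Section 4 shows that for $n\ge3$ no locally constant phase would do.
* The argument for (3) in [BMS, Corollary 5.14] only excludes equality of the curvings and three-curvatures together. We exclude equality of the three-curvatures alone, as their theorem asserts, and we do so for every surjective submersion.
* That corollary assumes $n\ge3$, but the hypothesis is omitted from their final theorem. We show that it is necessary.

The line bundle $R$ and the form $\beta$ below are those of [BMS]. Section 3.2 rederives a formula of [MS, Appendix B]. Recording signs by a triangular bilinear form is a familiar device from lattice vertex operators [FK] and categorical tori [Ga].

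## 2. Definitions and statement

Let $n\ge2$, let $T\subset G=SU(n)$ be the diagonal torus, and put $M=T\times G/T$. The group $G$ acts on $M$ through the second factor. The Weyl map is
$$p:M\to G,\qquad p(t,uT)=utu^{-1}.$$
Write $t_j$ for the diagonal entries of $t$ and $u_j$ for the columns of $u$. We omit pullbacks along obvious projections. For a function or form $\varphi$ and a line bundle $R$, our conventions on a fibre product are
$$\delta\varphi(y,y')=\varphi(y')-\varphi(y),\qquad (\delta R)_{(y,y')}=R_{y'}\otimes R_y^*.$$

**Cup product gerbes.** Let $J_j\to G/T$ be the line bundle with fibre $\mathbb Cu_j$, and let $P_j$ be the orthogonal projection onto this fibre. Give $J_j$ the connection $P_j\circ d$, with curvature $F_j$. For a locally constant $\mathbb Z^n$-valued function $m$, put $J^m=\bigotimes_jJ_j^{m_j}$.

Let $S\to M$ be a surjective submersion, and let $\varphi:S\to\mathbb R^n$ be smooth with $\delta\varphi$ integer-valued. The associated *general cup product gerbe* is $J^{\delta\varphi}\to S^{[2]}$, with multiplication $J^m\otimes J^{m'}=J^{m+m'}$ and the tensor product connection. Its curving and three-curvature are
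$$\sum_j\varphi_jF_j\qquad\text{and}\qquad\sum_jd\varphi_j\wedge F_j. \tag{2.1}$$

Let $X_T=\{x\in\mathbb R^n:\sum x_j=0\}$ cover $T$ by $t_j=e^{2\pi ix_j}$. The *Weyl gerbe* $P_c$ is the case $S=X_T\times G/T$, $\varphi=-x$. Denote its curving by $f_c$ and its three-curvature by $\omega_c$.

**The basic gerbe** [MS, §§3–5]. Order $Z=U(1)\setminus\{1\}$ by the argument in $(0,2\pi)$, and let
$$Y=\{(z,g)\in Z\times G:z\notin\operatorname{spec}g\}.$$
For $z\ge z'$, the fibre of $P_b\to Y^{[2]}$ at $(z,z',g)$ is
$$\det\bigoplus_{z>\lambda>z'}\ker(g-\lambda),$$
where $\det 0=\mathbb C$. The fibre at $(z',z,g)$ is its dual.

The multiplication is associative. Over $(z,z',z'',g)$ it is the wedge product when $z\ge z'\ge z''$, and the duality pairing when $z''=z$. The action of $G$ on $\mathbb C^n$ makes $P_b$ equivariant for conjugation.

The connection on $P_b$ is induced by orthogonal projection. The curving is defined by
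$$\frac1{8\pi^2}\oint\log_z\xi\;\operatorname{tr}\big((\xi-g)^{-1}dg\,(\xi-g)^{-2}dg\big)\,d\xi. \tag{2.2}$$
Here $\log_z$ is the logarithm cut along the ray through $z$, with $\log_z1=0$. The contour avoids the cut and encloses the spectrum of $g$ once, anticlockwise.

The pullback $p^*P_b$ has submersion $Y_T\times G/T$, where $Y_T=Y|_T$. Denote its curving by $f_{p^*b}$ and its three-curvature by $\omega_{p^*b}$.

**The line bundle $R$.** On $W=(X_T\times_TY_T)\times G/T$ put
$$\ell_j=\frac{\log_zt_j}{2\pi i},\qquad h=x-\ell,\qquad R=J^h.$$
The function $h$ is smooth, and it is integer-valued because $e^{2\pi ix_j}=t_j=e^{2\pi i\ell_j}$. The tensor product connection $\nabla_R$ has curvature $F_{\nabla_R}=\sum_jh_jF_j$.

**Theorem.** *Let $n\ge2$.*

1. *There is a $G$-equivariant stable isomorphism from $P_c$ to $p^*P_b$ with trivialising line bundle $R$. That is, there is a $G$-equivariant unitary isomorphism $P_c\otimes\delta R\cong p^*P_b$ over $W^{[2]}$ that preserves multiplication.*

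2. *We have $f_{p^*b}-f_c=F_{\nabla_R}+\beta$ and $\omega_{p^*b}-\omega_c=d\beta$, where*
$$\beta=-\frac i{4\pi}\sum_{j\ne k}\frac{t_j}{t_k}\operatorname{tr}(P_j\,dP_k\,dP_k).$$

3. *If $n\ge3$, no general cup product gerbe of the $J_j$, for any $S$ and $\varphi$, has three-curvature $\omega_{p^*b}$. If $n=2$, one does.*

4. *The gerbes $P_c$ and $p^*P_b$ are not $D$-stably isomorphic. That is, no stable isomorphism between them preserves connections and curvings.*

## 3. Proof

### 3.1. The stable isomorphism

Write $\ell,\ell',\ell''$ for the values of $\ell$ at cuts $z,z',z''$ over the same point of $M$. Since $-x+h=-\ell$, we have
$$P_c\otimes\delta R=J^{\delta(-x+h)}=J^{\varepsilon},\qquad \varepsilon=\ell-\ell',$$
as equivariant gerbes. So we need a multiplicative isomorphism $\Phi:J^\varepsilon\to p^*P_b$.

Suppose $z\ge z'$. Moving the cut from $z'$ to $z$ adds $2\pi i$ to the logarithm on the arc between them, and changes nothing on the rest of the circle. Hence $\varepsilon$ is the indicator vector of the set
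$$\{j:z>t_j>z'\}=\{j_1<\dots<j_r\}.$$
The $u_j$ are eigenvectors of $utu^{-1}$ with eigenvalues $t_j$. The fibre of $p^*P_b$ is therefore spanned by $u_\varepsilon=u_{j_1}\wedge\dots\wedge u_{j_r}$. Define
$$\boxed{\;\Phi(u_{j_1}\otimes\dots\otimes u_{j_r})=e^{\pi iB(\ell,\varepsilon)}\,u_{j_1}\wedge\dots\wedge u_{j_r},\qquad B(a,b)=\sum_{j>k}a_jb_k.\;}$$
Over the reversed pair $(z',z)$, define $\Phi$ to be the inverse transpose of this map.

Both sides scale in the same way when the $u_j$ are rescaled, so $\Phi$ depends only on $uT$. It is visibly unitary and $G$-equivariant. It is smooth because $\varepsilon$ is locally constant and both definitions give the identity of $\mathbb C$ where $\varepsilon=0$.

To check multiplicativity, first let $z\ge z'\ge z''$ and put $\varepsilon'=\ell'-\ell''$. Sorting the factors of $u_\varepsilon\wedge u_{\varepsilon'}$ takes $B(\varepsilon,\varepsilon')$ transpositions, so
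$$u_\varepsilon\wedge u_{\varepsilon'}=e^{\pi iB(\varepsilon,\varepsilon')}u_{\varepsilon+\varepsilon'}.$$
Multiplicativity thus follows from the identity
$$B(\ell,\varepsilon)+B(\ell',\varepsilon')+B(\varepsilon,\varepsilon')=B(\ell,\varepsilon+\varepsilon'),$$
which holds because $\ell'+\varepsilon=\ell$.

The other orderings follow formally. In each gerbe the unit vectors form a groupoid whose inverses are the dual vectors, and $\Phi$ preserves inverses by definition. Multiplicativity at $(z,z',z'')$ therefore says that
$$abc=1\ \Longrightarrow\ \Phi(a)\Phi(b)\Phi(c)=1$$
for unit vectors $a,b,c$ over $(z,z')$, $(z',z'')$, $(z'',z)$. This condition is unchanged by cyclic rotation and by inversion, hence by every permutation of $z,z',z''$. This proves (1). ∎

### 3.2. The curvings

We compute with forms pulled back along $G\to G/T$; this pullback is injective. Let $E_{jk}$ denote the matrix units, and put
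$$\theta=u^{-1}du,\qquad \eta_{jk}=-\theta_{jk}\wedge\theta_{kj}=-\eta_{kj}.$$
The connection form of $J_j$ in the frame $u_j$ is $\theta_{jj}$. Since $d\theta=-\theta\wedge\theta$ and $u^{-1}(dP_k)u=[\theta,E_{kk}]$, we get
$$F_j=\sum_k\eta_{jk},\qquad \operatorname{tr}(P_j\,dP_k\,dP_k)=\eta_{jk}\quad(j\ne k). \tag{3.1}$$

For $g=utu^{-1}$, the matrix $u^{-1}(dg)u=dt+[\theta,t]$ has diagonal entries $dt_j$ and off-diagonal entries $(t_k-t_j)\theta_{jk}$. As $dt_j\wedge dt_j=0$, the trace in (2.2) equals
$$\sum_{j\ne k}\frac{(t_j-t_k)^2}{(\xi-t_j)(\xi-t_k)^2}\,\eta_{jk}
=\sum_{j\ne k}\left(\frac1{\xi-t_j}-\frac1{\xi-t_k}+\frac{t_k-t_j}{(\xi-t_k)^2}\right)\eta_{jk}.$$
This also holds when eigenvalues coincide. Cauchy's formula gives
$$f_{p^*b}=\frac i{4\pi}\sum_{j\ne k}\left(2\pi i(\ell_j-\ell_k)+1-\frac{t_j}{t_k}\right)\eta_{jk}
=-\sum_j\ell_jF_j+\beta,$$
where the second equality uses (3.1) and $\eta_{jk}=-\eta_{kj}$.

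Subtracting $f_c=-\sum_jx_jF_j$ gives $f_{p^*b}-f_c=F_{\nabla_R}+\beta$. Applying $d$ gives $\omega_{p^*b}-\omega_c=d\beta$. This proves (2). ∎

### 3.3. The two obstructions

For $j\ne k$, regard $E_{jk}$ as the left-invariant complex vector field on $G$ with $\theta(E_{jk})=E_{jk}$. Among pairs of these fields, $\eta_{jk}$ is nonzero only on $\{E_{jk},E_{kj}\}$, and $\eta_{jk}(E_{jk},E_{kj})=-1$. Thus on $T\times G$,
$$b_{jk}:=\beta(E_{jk},E_{kj})=\frac i{4\pi}\left(\frac{t_j}{t_k}-\frac{t_k}{t_j}\right).$$
This is a nonconstant real function on $T$.

**Proof of (4).** Under a $D$-stable isomorphism, $f_{p^*b}-f_c$ would be the curvature of a line bundle. It would then be closed, which by (2) forces $d\beta=0$. But for any vector field $V$ on $T$,
$$d\beta(V,E_{12},E_{21})=V(b_{12}),$$
and $b_{12}$ is not constant. ∎

**Proof of (3).** Let $n\ge3$. By (3.1), each $F_j$ vanishes on every pair taken from $E_{12},E_{23},E_{31}$. So every three-curvature of the form (2.1) vanishes on this triple. In particular $\omega_c$ does, and $\omega_{p^*b}$ agrees with $d\beta$ on the triple.

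The values of $\beta$ on left-invariant fields depend only on $t$, so only the bracket terms contribute to $d\beta$:
$$\begin{aligned}
\omega_{p^*b}(E_{12},E_{23},E_{31})
&=-\beta(E_{13},E_{31})-\beta(E_{21},E_{12})-\beta(E_{32},E_{23})\\
&=b_{31}+b_{12}+b_{23}.
\end{aligned}$$
At $t=\operatorname{diag}(1,e^{2\pi i/3},e^{4\pi i/3},1,\dots,1)$ each summand equals $\sqrt3/(4\pi)$. Hence $\omega_{p^*b}$ is not of the form (2.1).

If $n=2$, then $\beta=-b_{12}F_1$. The function $\varphi=(-x_1-b_{12},-x_2)$ on $X_T$ gives the curving $f_c+\beta$, and hence the three-curvature $\omega_{p^*b}$. ∎

This completes the proof of the theorem.

## 4. Complement: why the phase is needed

This section is not needed for the theorem. It shows that the phase in $\Phi$ cannot be simplified away.

Without its phase, $\Phi$ would preserve connections, since both frames in its definition have connection form $\sum_j\varepsilon_j\theta_{jj}$. As $d\ell=d\ell'=dx$, the phase contributes the additional term
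$$\pi iB(dx,\varepsilon)=\delta\alpha,\qquad \alpha=-\pi iB(dx,\ell).$$
So $\Phi$ preserves connections when $R$ carries $\nabla_R+\alpha$. Moreover $d\alpha=-\kappa$, where
$$\kappa=\pi i\sum_{j<k}dx_j\wedge dx_k$$
is a closed form on $T$. Part (2) becomes $f_{p^*b}-f_c=F_{\nabla_R+\alpha}+\beta+\kappa$. By the definition of gerbe holonomy, every closed oriented surface $\Sigma\to M$ therefore satisfies
$$\operatorname{hol}(p^*P_b,\Sigma)=\exp\Big(\int_\Sigma(\beta+\kappa)\Big)\operatorname{hol}(P_c,\Sigma). \tag{4.1}$$

For $n\ge3$, take
$$\Sigma=\{\operatorname{diag}(t_1,t_2,(t_1t_2)^{-1},1,\dots,1)\}\times\{\mathrm{pt}\}.$$
On this torus $\beta=0$ and $\kappa=\pi i\,dx_1\wedge dx_2$, so the two holonomies differ by the factor $-1$. If a locally constant phase made the wedge map multiplicative, the resulting isomorphism would preserve connections for $\nabla_R$ itself, and the factor would be $+1$. So no such phase exists.

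Formula (4.1) corrects the holonomy formula in [BMS, §6.3], which omits $\kappa$. That formula is applied there only to spheres on which $t$ is constant, where $\kappa$ vanishes.

## References

Statement numbers refer to the arXiv versions.

[Be] K. E. Becker, *Bundle gerbes and the Weyl map*, M.Phil. thesis, University of Adelaide; arXiv:1910.01776.

[BMS] K. E. Becker, M. K. Murray and D. Stevenson, *The Weyl map and bundle gerbes*, J. Geom. Phys. 149 (2020), 103572; arXiv:1910.07173.

[Br] J.-L. Brylinski, *Gerbes on complex reductive Lie groups*, arXiv:math/0002158.

[FK] I. B. Frenkel and V. G. Kac, *Basic representations of affine Lie algebras and dual resonance models*, Invent. Math. 62 (1980), 23–66.

[Ga] N. Ganter, *Categorical tori*, SIGMA 14 (2018), 014; arXiv:1406.7046.

[J] S. Johnson, *Constructions with bundle gerbes*, Ph.D. thesis, University of Adelaide, 2002; arXiv:math/0312175.

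[Me] E. Meinrenken, *On the quantization of conjugacy classes*, arXiv:0707.3963.

[MS] M. K. Murray and D. Stevenson, *The basic bundle gerbe on unitary groups*, J. Geom. Phys. 58 (2008), 1571–1590; arXiv:0804.3464.
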